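\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\supp}{\mathrm{supp}}
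\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Exponential equidistribution and uniqueness of the $u$-Gibbs measure near the Berger--Carrasco example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berger--Carrasco example is a partially hyperbolic skew product of $\T^4$ with standard maps in the fibers. We show that, for large parameters and for every diffeomorphism in a $C^2$-neighborhood of it, the iterates of every strong unstable curve equidistribute at a uniform exponential rate. Each of these diffeomorphisms therefore has only one $u$-Gibbs measure, and its strong foliations are minimal. The perturbation need not be a skew product, generic or conservative.

We also prove that every diffeomorphism in a $C^{1+\alpha}$-neighborhood has a unique SRB measure, which has full basin, full support and exponential decay of correlations. Finally, we show that the example is $C^1$-stably accessible, which answers a question of Berger and Carrasco.
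\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem about a diffeomorphism $g$ of a closed manifold is to describe how its orbits are distributed. The \textbf{basin} $B(\mu)$ of an invariant probability measure $\mu$ consists of the points $q$ for which $\frac1n\sum_{j<n}\delta_{g^j(q)}$ converges to $\mu$. One calls $\mu$ \textbf{physical} when this set has positive volume. The main source of physical measures is the class of hyperbolic SRB measures. Definitions are recalled in Section \ref{sec.prelim}.

For partially hyperbolic systems there is a larger class, the $u$-Gibbs measures of Pesin and Sinai \cite{PS}. They always exist, and they describe the limit distributions of strong unstable disks. When the center has a positive Lyapunov exponent, a $u$-Gibbs measure need not be SRB. Uniqueness of the $u$-Gibbs measure is then a rigidity statement: it concerns every strong unstable leaf, while a basin of full volume only gives information on almost every leaf. The following works are the closest to ours.
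\begin{itemize}
\item Obata \cite{Ob2} classified the $u$-Gibbs measures of certain skew products with two-dimensional fibers, using the theorem of Brown and Rodriguez Hertz \cite{BRH} on stationary measures. Crovisier, Obata and Poletti \cite{COP} deduced generic uniqueness for a class of Anosov skew products. These results need the skew product structure and give no rate.
\item Katz \cite{Ka} and Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFRH} proved rigidity theorems for $u$-Gibbs measures of smooth systems, assuming a quantitative non-integrability condition. Tsujii and Zhang \cite{TZ} proved uniqueness in $C^\infty$-neighborhoods of time-one maps of generic conservative Anosov flows in dimension three, where the center is one-dimensional.
\item Carrasco, Obata, Saghin and Yang \cite{COSY} constructed SRB measures with strong statistical properties for $C^2$ systems whose two-dimensional center is expanding on average.
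\item B\'enard and Zhang \cite{BZ} proved equidistribution, without a rate, for a large class of nearly conservative random walks by diffeomorphisms.
\end{itemize}

Here we obtain uniqueness of the $u$-Gibbs measure, with an exponential rate, on an open subset of $\Diff^2(\T^4)$. The center of these systems has exponents of both signs and is not dominated.

\subsection*{The example and statement of the results}

Let $\T=\R/2\pi\Z$, let $s_N(x,y)=(2x-y+N\sin x,\,x)$ be the standard map, and let $P_x(a,b)=(a,0)$. Fix a hyperbolic matrix $A\in SL(2,\Z)$. Berger and Carrasco \cite{BC} introduced the volume preserving diffeomorphisms
\[
f_N(p,\theta)=\big(s_N(p)+P_xA^N\theta,\ A^{2N}\theta\big),\qquad (p,\theta)\in\T^2\times\T^2,\quad N\in\mathbb N.
\]
For large $N$ they are partially hyperbolic and non-uniformly hyperbolic.

The main theorem of \cite{Ob2} concerns skew products $C^2$-close to $f_N$. Within an open and dense set of them, each map of class $C^{2+\alpha}$ has a unique SRB measure, with full basin and full support. The proof shows that these maps have no other $u$-Gibbs measure. Recently it was shown in \cite[Section 9.2.1]{COSY} that every diffeomorphism $C^2$-close to $f_N$ has a unique SRB measure, with full basin and exponential mixing. That result does not exclude other $u$-Gibbs measures. Our first theorem does.

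\begin{maintheorem}\label{thm.A}
If $N$ is large, then $f_N$ has a neighborhood in $\Diff^2(\T^4)$ in which every diffeomorphism $g$ has exactly one $u$-Gibbs measure $\mu_g$. Moreover:
\begin{enumerate}
\item $\mu_g$ is SRB, hyperbolic and Bernoulli;
\item $\Leb(B(\mu_g))=1$ and $\supp(\mu_g)=\T^4$;
\item all strong stable and strong unstable leaves of $g$ are dense in $\T^4$.
\end{enumerate}
\end{maintheorem}

Uniqueness comes from the following effective statement, which is the core of the paper. We write $|\gamma|$ for the length of a curve and $\Leb_\gamma$ for arc length on it.

\begin{maintheorem}\label{thm.B}
If $N$ is large, there are a neighborhood $\U$ of $f_N$ in $\Diff^2(\T^4)$ and constants $C_N,c_N>0$ with the following property. For each $g\in\U$ there is a probability measure $\mu_g$ such that
\[
\left|\int_\gamma\phi\circ g^n\,d\Leb_\gamma-|\gamma|\int\phi\,d\mu_g\right|\le C_Ne^{-c_Nn}\|\phi\|_{\Lip}
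\]
for every strong unstable segment $\gamma$ with $|\gamma|\le1$, every Lipschitz function $\phi$ and every $n\ge0$.
\end{maintheorem}

The conclusions about the SRB measure hold in lower regularity, and for a weaker topology, than in \cite{Ob2,COSY}.

\begin{maintheorem}\label{thm.C}
Fix $\alpha\in(0,1)$. If $N$ is large, then $f_N$ has a neighborhood in $\Diff^{1+\alpha}(\T^4)$ in which every $g$ has a unique SRB measure $\mu_g$. This measure is Bernoulli, has one positive and one negative center exponent, and satisfies $\Leb(B(\mu_g))=1$ and $\supp(\mu_g)=\T^4$. Furthermore, there are $C_g,c_g>0$ such that, both for $\lambda=\Leb$ and for $\lambda=\mu_g$,
\begin{equation}\label{eq.mixing}
\left|\int\chi\cdot\phi\circ g^n\,d\lambda-\int\chi\,d\lambda\int\phi\,d\mu_g\right|\le C_ge^{-c_gn}\|\chi\|_{\Lip}\|\phi\|_{\Lip}
\end{equation}
for all Lipschitz $\chi,\phi$ and all $n\ge0$.
\end{maintheorem}

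Berger and Carrasco asked whether $f_N$ is accessible for arbitrarily large $N$. The question is repeated in \cite{Ob2}, where its consequence for stable ergodicity is pointed out.

\begin{maintheorem}\label{thm.D}
If $N$ is large, then every diffeomorphism $C^1$-close to $f_N$ is accessible. In particular, every volume preserving $C^2$-diffeomorphism that is $C^1$-close to $f_N$ is ergodic.
\end{maintheorem}

Stable ergodicity was known in the $C^2$-topology \cite{Ob1}; see also \cite{Co}.

\subsection*{Techniques and strategy of the proofs}

We start from an observation of \cite{BC}: along a strong unstable curve, the coordinate $x$ behaves like a uniform random variable. We cut the strong unstable leaves into Markov plaques and view $g$ as a Markov chain on the space of plaques. The proof of Theorem \ref{thm.B} has three steps.
\begin{enumerate}
\item Outside an event of exponentially small probability, two independent trajectories of the chain do not end up extremely close along the center (Theorem \ref{thm.qni}).
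\item A Margulis function, in the sense of \cite{EM}, improves this separation to dimension almost $2$ along the center (Lemma \ref{lem.margulis} and Proposition \ref{prop.dimension}).
\item The Markov operator has a spectral gap on functions with a little Sobolev regularity along the center (Theorem \ref{thm.gap}).
\end{enumerate}
This scheme comes from homogeneous dynamics \cite{BFLM,BH}, and B\'enard and Zhang \cite{BZ} brought it to random diffeomorphisms. That expansion on average yields a gap on Sobolev spaces is an idea of DeWitt and Dolgopyat \cite{DD}; see \cite{BO} for random systems driven by Gibbs measures. Our chain is not a random walk, since both its maps and its transition probabilities depend on the position. We therefore prove steps 2 and 3 directly, by computations with the standard map.

The main new ingredient is step 1. For random walks, the lack of a quantitative form of this step is identified in \cite{BZ} as the only obstruction to a rate. We prove a non-integrability estimate at all scales, in the spirit of \cite{Do,Ka}. If a quadrilateral with strong stable and strong unstable sides almost closes up, then its second difference solves the linearized equation with a forcing term given by $D^2g$. At a definite proportion of times, the last forcing term is too large to be cancelled by the earlier ones.

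The spectral gap also makes $g^n_*\Leb$ converge exponentially fast. A theorem of Ben Ovadia and Rodriguez Hertz \cite{BORH} then shows that the limit is SRB. That theorem is not used for Theorem \ref{thm.B}.

\subsection*{Remarks and questions}

The assertion on the signs of the exponents in Theorem \ref{thm.C} fails in every $C^1$-neighborhood of $f_N$; see the introduction of \cite{Ob1}. Second derivatives of the perturbation enter our arguments only in step 1.

\begin{question}
Is the $u$-Gibbs measure unique throughout a $C^{1+\alpha}$-neighborhood of $f_N$?
\end{question}

\subsection*{Organization of the paper}

Section \ref{sec.prelim} collects background and defines the Markov chain. Section \ref{sec.A} derives Theorem \ref{thm.A} from Theorems \ref{thm.B} and \ref{thm.C}. The spectral gap and the Margulis function are obtained in Sections \ref{sec.gap} and \ref{sec.margulis}, and Theorem \ref{thm.C} in Section \ref{sec.C}. Section \ref{sec.qni} contains the non-integrability estimate, which is used in Section \ref{sec.B} to prove Theorem \ref{thm.B}. Accessibility is treated in Section \ref{sec.D}. The appendix proves the estimates on holonomies.

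\section{Preliminaries}\label{sec.prelim}

\subsection{Partial hyperbolicity, $u$-Gibbs and SRB measures}

A diffeomorphism is \textbf{partially hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^c\oplus E^{uu}$ with $E^{ss}$ uniformly contracted and $E^{uu}$ uniformly expanded. These two bundles integrate uniquely to the strong stable and strong unstable foliations. The system is \textbf{accessible} if any two points are joined by finitely many paths inside strong leaves.

An invariant probability measure is \textbf{$u$-Gibbs} if its conditional measures on strong unstable leaves are absolutely continuous. It is \textbf{SRB} if this holds on Pesin unstable manifolds, and \textbf{hyperbolic} if it has no zero exponent. We use the following classical facts.

\begin{theorem}[{\cite{PS}, \cite[Chapter 7]{Pe}, \cite[Section 11.2]{BDV}, \cite{Le,PuS}}]\label{thm.classical}
Let $g$ be a partially hyperbolic $C^{1+\alpha}$-diffeomorphism.
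\begin{enumerate}
\item In a foliation box, the conditional measures of volume on strong unstable leaves have densities whose logarithms are uniformly H\"older along the leaves.
\item SRB measures are $u$-Gibbs. The support of a $u$-Gibbs measure is a union of strong unstable leaves.
\item The ergodic components of a hyperbolic SRB measure are SRB and physical. Its support contains the Pesin unstable manifold of almost every point. If it is mixing, then it is Bernoulli.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BORH}]\label{thm.borh}
Let $g$ be a $C^{1+\alpha}$-diffeomorphism of a closed Riemannian manifold with normalized volume $\Leb$, and let $\mu$ be an ergodic invariant probability measure. Suppose that for some $C,c>0$ we have $|\int\phi\circ g^n\,d\Leb-\int\phi\,d\mu|\le Ce^{-cn}\|\phi\|_{\Lip}$ for all Lipschitz $\phi$ and all $n\ge0$. Then $\mu$ is SRB.
\end{theorem}

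\subsection{Adapted coordinates}\label{subsec.coordinates}

Put $\psi(x)=2x+N\sin x$ and $B=A^{2N}$. Let $\Lambda>1$ be the larger eigenvalue of $B$, which grows exponentially with $N$. Conjugating by $(p,\theta)\mapsto(p,A^N\theta)$, we replace $f_N$ by
\[
f(p,\theta)=(s_N(p)+P_x\theta,\ B\theta).
\]
Let $e^u,e^s$ be the unstable and stable eigenvectors of $A$ with first coordinate $1$. Write $\theta=\Lambda u\,e^u+s\,e^s$, so that $\partial_u=\Lambda e^u$ and $\partial_s=e^s$. On the universal cover,
\begin{equation}\label{eq.f}
f(x,y,u,s)=\big(\psi(x)-y+\Lambda u+s,\ x,\ \Lambda u,\ s/\Lambda\big).
\end{equation}
We use the Euclidean metric of these coordinates; this only affects the constants in the theorems. We also write
\[
T_t(x,y)=(x+t,y),\qquad M(x)=Ds_N(x,y)=\begin{pmatrix}\psi'(x)&-1\\1&0\end{pmatrix}.
\]

\begin{remark}\label{rem.symmetry}
The map $(x,y,\theta)\mapsto(y,x,B^{-1}\theta)$ conjugates $f^{-1}$ to the map $f$ built from $A^{-1}$. Hence each statement below has a counterpart for $g^{-1}$, in which $(x,u)$ and $(y,s)$ exchange roles.
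\end{remark}

\paragraph{Conventions.} We fix $\alpha\in(0,1)$ and put
\[
\vartheta=\alpha/2,\qquad\beta=\alpha/8,\qquad\sigma=\alpha/16,\qquad\delta=\Lambda^{-1/2}.
\]
We first take $N$ large, and then take $g$ in a small $C^{1+\alpha}$-neighborhood $\U$ of $f$. Note that $\delta$ decays faster than any power of $N$. Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $A$ and $\alpha$. Constants $C_N,c_N,n_N$ may also depend on $N$, but they do not depend on $g$ and do not change when $\U$ shrinks. The letter $\eps$ denotes any positive quantity that, for fixed $N$, becomes arbitrarily small as $\U$ shrinks.

\medskip
Let $Z^u$ and $Z^s$ span $E^{uu}$ and $E^{ss}$, with $du(Z^u)=ds(Z^s)=1$. For $f$ we have $Z^u=(\zeta,1,0)$, where $\zeta\circ f=(1,0)+\Lambda^{-1}M\zeta$. Iterating this equation and using Remark \ref{rem.symmetry}, we get
\begin{equation}\label{eq.Z}
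\begin{aligned}
Z^u&=\big(1+\Lambda^{-1}\psi'(y),\ \Lambda^{-1},\ 1,\ 0\big)+O(N^2\Lambda^{-2}),\\
Z^s&=\big(\Lambda^{-1},\ 1+\Lambda^{-1}\psi'(x),\ 0,\ 1\big)+O(N^2\Lambda^{-2}).
\end{aligned}
\end{equation}
These formulas persist for all $g$ that are $C^1$-close to $f$.

The maps $g^{\pm1}$ are $2\Lambda$-Lipschitz and expand $E^c$ by at most $2N$. Since $(4N/\Lambda)(2\Lambda)^\vartheta<1$, the H\"older section theorem \cite{HPS,PSW} shows that the three bundles are $\vartheta$-H\"older with constant $C_N$. Define $J^u,J^s$ by $Dg\,Z^*=J^*\cdot Z^*\circ g$. We have $J^u-\Lambda=du(D(g-f)Z^u)$, and similarly for $J^s$. Therefore
\begin{equation}\label{eq.J}
\|\log(J^u/\Lambda)\|_{C^\vartheta}\le\eps,\qquad\|\log(\Lambda J^s)\|_{C^\vartheta}\le\eps.
\end{equation}
Let $\cA(q)$ be the matrix of $Dg|_{E^c_q}$ in the coordinates $(dx,dy)$, and let $\cA^n(q)$ be that of $Dg^n|_{E^c_q}$. The function $\cA-M$ is $\eps$-small and $\vartheta$-H\"older with constant $C_N$. Hence
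\begin{equation}\label{eq.A}
\|\cA^{\pm1}\|\le2N,\quad|\det\cA-1|\le\eps,\quad\|\cA(q)-\cA(q')\|\le Nd(q,q')+\eps\,d(q,q')^{\vartheta/2}.
\end{equation}

\subsection{Center leaves and unstable holonomies}

The center foliation of $f$ is smooth, so the stability theorem of \cite[Chapter 7]{HPS} applies. The map $g$ has invariant center and center-unstable foliations with $C^1$ leaves, and it is leaf conjugate to $f$ by a homeomorphism close to the identity. Thus there is a continuous map $\Pi:\T^4\to\T^2$, $\eps$-close to $(p,\theta)\mapsto\theta$, such that $\Pi\circ g=B\circ\Pi$. Its fibers are the center leaves, which are graphs of slope at most $\eps$ over the $p$-torus.

We write $[p,\theta]$ for the point of $\Pi^{-1}(\theta)$ with first coordinate $p$. Then $g[p,\theta]=[g_\theta(p),B\theta]$, where $Dg_\theta(p)=\cA([p,\theta])$.

On the universal cover, $\Pi$ sends a strong unstable leaf into an unstable line of $B$, since backward distances stay bounded. It is injective on the leaf, because distinct points drift apart in the $u$-coordinate under iteration. It is onto the line, because it is close to the projection. We may therefore define $\varphi_t(q)$ as the point of the strong unstable leaf of $q$ lying over $\Pi(q)+t\partial_u$. This is a flow, and $g\circ\varphi_t=\varphi_{\Lambda t}\circ g$. The flow $\varphi^s_t$ along strong stable leaves is defined in the same way. The \textbf{unstable holonomy} $h_{\theta,t}:\T^2\to\T^2$ is given by
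\[
\varphi_t[p,\theta]=[h_{\theta,t}(p),\ \theta+t\partial_u].
\]
Let $L$ be a large constant depending only on $A$. The next proposition is proved in the appendix.

\begin{proposition}\label{prop.holonomy}
The following estimates hold, with $|t|\le L$ in the last two.
\begin{enumerate}
\item $d([p,\theta],[p,\theta'])\le C_Nd(\theta,\theta')^{1-\eps}$.
\item $h_{\theta,t}$ is a $C^1$-diffeomorphism and $d_{C^1}(h_{\theta,t},T_t)\le\delta$.
\item $(\theta,t)\mapsto h_{\theta,t}(p)$ is $\frac16$-H\"older with constant $C_N$.
\end{enumerate}
\end{proposition}

\subsection{Plaques and the Markov operator}

Fix a Markov partition $\{R_i^0\}$ for $A^2$ by parallelograms with sides parallel to $e^u$ and $e^s$ \cite{AW}. We take them half-open, so that they are disjoint. The sets $R_i=BR_i^0$ form a Markov partition for $B$, and
\[
R_i=\{\omega+t\partial_u:\ \omega\in\Omega_i,\ 0\le t<L_i\}.
\]
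Here $\Omega_i$ is a stable segment of length comparable to $1/\Lambda$, and $L_i\le L$ does not depend on $N$.

By the Markov property, $[0,L_i)$ is partitioned into intervals $I_e=[t_e,t_e+L_j/\Lambda)$, indexed by \textbf{edges} $e$ from $i$ to the various $j$. For such an edge, the map $\omega\mapsto e\omega:=B(\omega+t_e\partial_u)$ sends $\Omega_i$ into $\Omega_j$ and contracts by $1/\Lambda$. The images of these maps, over all edges ending at $j$, are disjoint.

Let $\Omega=\bigsqcup_i\Omega_i$ and $X=\Omega\times\T^2$. The \textbf{plaque} of $z=(\omega,p)\in\Omega_i\times\T^2$ is the curve
\[
\gamma_z(t)=\varphi_t[p,\omega],\qquad 0\le t<L_i.
\]
The plaques partition $\T^4$, and we write $\mathbf z(q)\in X$ for the one containing $q$. Put
\[
f_{e,\omega}=g_{\omega+t_e\partial_u}\circ h_{\omega,t_e},\qquad F_e(\omega,p)=(e\omega,f_{e,\omega}(p)).
\]
A path $\ba$ of $n$ edges starting at $i$ gives a composition $F_\ba(\omega,p)=(\ba\omega,f_{\ba,\omega}(p))$. It also gives an interval $I_\ba\subset[0,L_i)$, called an \textbf{$n$-cylinder}, with left endpoint $t_\ba$ and such that
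\begin{equation}\label{eq.cylinder}
g^n\gamma_z(t)=\gamma_{F_\ba z}\big(\Lambda^n(t-t_\ba)\big)\qquad\text{for }t\in I_\ba.
\end{equation}

Following \cite{PS}, let $m_z$ be the probability measure on $\gamma_z$ whose density with respect to $du$ is proportional to
\[
\rho_z(q)=\prod_{n\ge1}\frac{J^u(g^{-n}\gamma_z(0))}{J^u(g^{-n}q)}.
\]
Then $g_*m_z=\sum_ew_e(z)\,m_{F_ez}$, where $w_e(z)=m_z(\gamma_z(I_e))$. Put $\bar w_e=|I_e|/L_i$, and define
\[
P\Phi(z)=\sum_ew_e(z)\Phi(F_ez),\qquad\bar P\Phi(z)=\sum_e\bar w_e\Phi(F_ez),\qquad\hat\phi(z)=\int\phi\,dm_z.
\]
Thus $P^n\hat\phi(z)=\int\phi\circ g^n\,dm_z$. The weights $\bar w_e$ define the \textbf{reference chain}, whose paths are the itineraries of a uniformly distributed $t\in[0,L_i)$.

\begin{remark}\label{rem.distortion}
Consider a measure $\rho\,du$ on a strong unstable segment, with $\log\rho$ H\"older. Its image under $g^n$ has density $\rho(g^{-n}q)/\prod_{j=1}^nJ^u(g^{-j}q)$. Hence its normalized restriction to any full plaque $\gamma_z$ of the image has density exponentially close to $1$ with respect to $m_z$. The bound depends only on $N$ and on the H\"older exponent and constant of $\log\rho$.
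\end{remark}

On each $\Omega_i\times\T^2$ we use the metric $d_X=|\omega-\omega'|^{1/6}+d(p,p')$. Let $\|\Phi\|_\beta$ be the sum of $\sup|\Phi|$ and the largest $\beta$-H\"older constant of $\Phi$ on these components.

\begin{lemma}\label{lem.chain}
The Markov chain has the following properties.
\begin{enumerate}
\item For every $t\in I_e$ we can write $f_{e,\omega}=k\circ s_N\circ T_t$, where $k$ is a diffeomorphism with $\|Dk-I\|\le CN^2\delta$.
\item $d_{C^0}(f_{e,\omega},f_{e,\omega'})\le C_*|\omega-\omega'|^{1/6}$, where $C_*$ is a constant of type $C_N$.
\item $\|w_e/\bar w_e-1\|_\beta\le\eps$, $\ \|\hat\phi\|_\beta\le C_N\|\phi\|_{\Lip}$ and $\|P\Phi\|_\beta\le C_N\|\Phi\|_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|t-t_e|\le\delta$, Proposition \ref{prop.holonomy} gives $Df_{e,\omega}(x,y)=M(x+t)+O(N\delta)$, which proves item 1. Item 2 follows from items 1 and 3 of the same proposition.

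Suppose that $d_X(z,z')=r$. Then $d(\gamma_z(t),\gamma_{z'}(t))\le C_Nr$ for all $t$. So the two plaques are $C_Nr$-close graphs over $u$-intervals whose endpoints are $C_Nr$-close, and the same holds for their pieces over $I_e$. At points with the same $u$-coordinate, $\log\rho_z$ and $\log\rho_{z'}$ differ by at most
\[
C_N\sum_{n\ge1}\min\big\{(\Lambda/2)^{-n},(2\Lambda)^nr\big\}^\vartheta\le C_Nr^{\vartheta/3},
\]
where we used $\min\{a,b\}\le a^{2/3}b^{1/3}$. Hence $w_e$ and $\hat\phi$ are $\vartheta/3$-H\"older, with constants $C_N$ and $C_N\|\phi\|_{\Lip}$. Also $|\rho_z-1|\le\eps$, and the $u$-length of $\gamma_z(I_e)$ is within $\eps$ of $|I_e|$. So $|w_e/\bar w_e-1|\le\eps$, and the first bound of item 3 follows by interpolation, as $\beta<\vartheta/3$. The last bound holds because each $F_e$ is $C_N$-Lipschitz for $d_X$.
\end{proof}

\section{Proof of Theorem \ref{thm.A} from Theorems \ref{thm.B} and \ref{thm.C}}\label{sec.A}

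Take a $C^2$-neighborhood of $f_N$ in which Theorem \ref{thm.B} holds, as well as Theorem \ref{thm.C} with $\alpha=1/2$. Let $\mu_g$ be the measure of Theorem \ref{thm.B} and let $\phi$ be Lipschitz.

Let $\lambda$ be an absolutely continuous probability measure on a strong unstable leaf. Approximating its density in $L^1$ by step functions, we get $\int\phi\circ g^n\,d\lambda\to\int\phi\,d\mu_g$. A $u$-Gibbs measure $\mu$ is an average of such measures. By dominated convergence,
\[
\int\phi\,d\mu=\lim_{n\to\infty}\int\phi\circ g^n\,d\mu=\int\phi\,d\mu_g.
\]
So $\mu=\mu_g$. The SRB measure of Theorem \ref{thm.C} is $u$-Gibbs, hence it equals $\mu_g$. This gives existence, uniqueness, and items 1 and 2.

Let $U$ be a nonempty open set. Choose a Lipschitz function $\phi\ge0$ supported in $U$ with $\int\phi\,d\mu_g>0$. By Theorem \ref{thm.B}, there is $n$ such that $g^n(\gamma)$ meets $U$ for every strong unstable segment $\gamma$ of length $1$. Given a leaf $W$, take $\gamma\subset g^{-n}(W)$ to see that $W$ meets $U$. The strong stable leaves are handled by Remark \ref{rem.symmetry}. \qed

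\section{A spectral gap for the Markov operator}\label{sec.gap}

For $\xi=(k,l)\in\Z^2$ put $|\xi|_N=(k^2+N^2l^2)^{1/2}$. For a function $\phi=\sum_\xi\phi_\xi e_\xi$ on $\T^2$, where $e_\xi(p)=e^{i\xi\cdot p}$, define
\[
[\phi]^2=\sum_{\xi\ne0}|\xi|_N^{2\sigma}|\phi_\xi|^2,\qquad[\phi]_*^2=\sum_{\xi\ne0}|\xi|_N^{-2\sigma}|\phi_\xi|^2.
\]
We write $\|\cdot\|_2$ for the $L^2$-norm with respect to normalized area. For a function $\Phi$ on $X$, let $\Phi_\omega=\Phi(\omega,\cdot)$. Put $\varrho(\omega,\omega')=|\omega-\omega'|^{\sigma/6}$ if $\omega$ and $\omega'$ lie in the same $\Omega_i$, and $\varrho(\omega,\omega')=1$ otherwise. Define
\[
|\Phi|_c=\sup_\omega[\Phi_\omega],\qquad|\Phi|_s=\sup_{\omega\ne\omega'}\frac{\|\Phi_\omega-\Phi_{\omega'}\|_2}{\varrho(\omega,\omega')},\qquad\|\Phi\|_\cB=|\Phi|_c+|\Phi|_s+\sup_\omega\|\Phi_\omega\|_2.
\]
This section proves the following theorem.

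\begin{theorem}\label{thm.gap}
There is a linear functional $\nu$ on $\{\Phi:\|\Phi\|_\beta<\infty\}$ such that
\[
|\nu(\Phi)|\le C_N\|\Phi\|_\cB\qquad\text{and}\qquad\|P^n\Phi-\nu(\Phi)\|_\cB\le C_N(3/4)^n\|\Phi\|_\cB\quad\text{for all }n\ge0.
\]
\end{theorem}

By Plancherel's formula, $[\phi]^2$ is a constant multiple of
\[
\int_{\T^2}\int_{\R^2}\frac{|\phi(p+v)-\phi(p)|^2}{(v_1^2+v_2^2/N^2)^{1+\sigma}}\,dv\,dp.
\]
The two expressions give the following properties, in which $k$ and $k'$ are $2N$-bi-Lipschitz diffeomorphisms of $\T^2$.
\begin{itemize}
\item[(S1)] We have $\|\phi-\int\phi\|_2\le[\phi]$ and $[\,|\phi|\,]\le[\phi]$. Since $\beta>\sigma$, we also have $[\chi\phi]\le C_N\|\chi\|_{C^\beta}([\phi]+\|\phi\|_2)$. In particular $\|\,|\Phi|\,\|_\cB\le\|\Phi\|_\cB\le C_N\|\Phi\|_\beta$.
\item[(S2)] We have $[\phi\circ k]\le C_N[\phi]$. If $\|Dk-I\|\le CN^2\delta$, then $[\phi\circ k]\le2[\phi]$.
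\item[(S3)] We have $\|\phi\circ k-\phi\circ k'\|_2\le C_N\,d_{C^0}(k,k')^\sigma[\phi]$.
\end{itemize}
Property (S2) is a change of variables. For (S3), compare $\phi(k(p))$ and $\phi(k'(p))$ with the average of $\phi$ on the ball of radius $d_{C^0}(k,k')$ about $k(p)$, and integrate in $p$.

\begin{lemma}\label{lem.fourier}
Every trigonometric polynomial $\zeta$ of mean zero satisfies
\[
\frac1{2\pi}\int_0^{2\pi}[\zeta\circ T_{-t}\circ s_N^{-1}]_*^2\,dt\le CN^{-\sigma}[\zeta]_*^2.
\]
\end{lemma}

\begin{proof}
Write $e^{iR\sin y}=\sum_jc_j(R)e^{ijy}$. Since $s_N^{-1}(x,y)=(y,\psi(y)-x)$,
\[
e_{(k,l)}\circ T_{-t}\circ s_N^{-1}=e^{-ikt}\sum_jc_j(Nl)\,e_{(-l,\,k+2l+j)}.
\]
Different values of $l$ give orthogonal terms, and integration in $t$ removes the cross terms with different $k$. Let $j$ be a random integer with law $|c_j(Nl)|^2$, and let $Y=k+2l+j$. It suffices to prove that
\begin{equation}\label{eq.multiplier}
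|(k,l)|_N^{2\sigma}\ \E\,|(l,Y)|_N^{-2\sigma}\le CN^{-\sigma}\qquad\text{for }(k,l)\ne0.
\end{equation}
If $l=0$, then $Y=k$ and the left side equals $N^{-2\sigma}$. Let $l\ne0$ and $R=N|l|$. We have $\E j^2=R^2/2$, and by stationary phase
\[
|\E e^{ij\tau}|=\left|\frac1{2\pi}\int_0^{2\pi}e^{2iR\sin(\tau/2)\cos y}\,dy\right|\le C|R\tau|^{-1/2}\qquad\text{for }|\tau|\le1.
\]
Esseen's concentration inequality \cite{Es} then gives, for $r\ge1$,
\[
\Prob(|Y|\le r)\le Cr\int_{-1/r}^{1/r}|\E e^{ij\tau}|\,d\tau\le C(r/R)^{1/2}.
\]
Summing over dyadic ranges of $|Y|\ge1$ and treating $Y=0$ separately, we obtain
\[
\E\,|(l,Y)|_N^{-2\sigma}\le C(NR)^{-2\sigma}+C|l|^{-2\sigma}N^{-1/2}\le C(N^2|l|)^{-2\sigma}.
\]
This proves \eqref{eq.multiplier} when $|k|\le N^{3/2}|l|$. If $|k|>N^{3/2}|l|$, then Chebyshev's inequality gives $\Prob(|Y|\le|k|/2)\le CN^2l^2/k^2$. The left side of \eqref{eq.multiplier} is then at most
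\[
CN^{-2\sigma}+CN^2|l/k|^{2-2\sigma}\le CN^{-2\sigma}+CN^{3\sigma-1}\le CN^{-\sigma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.LY}
We have $|\bar P\Phi|_c\le\frac14|\Phi|_c$ and $|\bar P\Phi|_s\le\frac14|\Phi|_s+C_N|\Phi|_c$.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega_i$. By Lemma \ref{lem.chain} and (S2),
\[
(\bar P\Phi)_\omega=\frac1{L_i}\int_0^{L_i}\phi_t\circ s_N\circ T_t\,dt,\qquad\text{where }[\phi_t]\le2|\Phi|_c.
\]
The maps $s_N\circ T_t$ preserve area. For $\zeta$ as in Lemma \ref{lem.fourier}, the Cauchy--Schwarz inequality gives
\[
|\langle(\bar P\Phi)_\omega,\zeta\rangle|\le\frac{2|\Phi|_c}{L_i}\int_0^{L_i}[\zeta\circ T_{-t}\circ s_N^{-1}]_*\,dt\le CN^{-\sigma/2}|\Phi|_c[\zeta]_*.
\]
The first inequality follows by duality.

If $\omega,\omega'\in\Omega_i$, then Lemma \ref{lem.chain} and (S3) give
\begin{equation}\label{eq.samecomponent}
\|\Phi_{e\omega}\circ f_{e,\omega}-\Phi_{e\omega'}\circ f_{e,\omega'}\|_2\le\big(2\Lambda^{-\sigma/6}|\Phi|_s+C_N|\Phi|_c\big)\varrho(\omega,\omega').
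\end{equation}
To compare different components, choose $\omega_j\in\Omega_j$ and let $c_j=\int\Phi_{\omega_j}$. Each $\Omega_j$ has $\varrho$-diameter at most $1/100$. Hence, for $\omega\in\Omega_i$,
\[
\Big\|(\bar P\Phi)_\omega-\sum_jp_{ij}c_j\Big\|_2\le2|\Phi|_c+\frac{|\Phi|_s}{100},\qquad p_{ij}=\sum_{e:i\to j}\bar w_e=\frac{\Leb(R_i^0\cap B^{-1}R_j^0)}{\Leb(R_i^0)}.
\]
Since $A$ is mixing, $p_{ij}\to\Leb(R_j^0)$ as $N\to\infty$. Also $|c_j-c_{j'}|\le|\Phi|_s$. So the sums $\sum_jp_{ij}c_j$ for different $i$ differ by at most $|\Phi|_s/100$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gap}]
By Lemma \ref{lem.LY}, there is $K_N\ge1$ such that $\bar P$ contracts the seminorm $|\Phi|_*=K_N|\Phi|_c+|\Phi|_s$ by the factor $1/2$. Fix $\omega_0\in\Omega$ and put $c(\Phi)=\int\Phi_{\omega_0}$. By (S1), $\|\Phi-c(\Phi)\|_\cB\le2|\Phi|_*$.

Item 3 of Lemma \ref{lem.chain}, together with (S1), (S2) and \eqref{eq.samecomponent}, gives $\|(P-\bar P)\Phi\|_\cB\le\eps\|\Phi\|_\cB$. As $P-\bar P$ vanishes on constants, $|P\Phi|_*\le\frac34|\Phi|_*$. Therefore
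\[
\|P^n\Phi-c(P^n\Phi)\|_\cB\le2(3/4)^n|\Phi|_*.
\]
Applying $P$ once more, we get $|c(P^{n+1}\Phi)-c(P^n\Phi)|\le C(3/4)^n|\Phi|_*$. We take $\nu(\Phi)=\lim_nc(P^n\Phi)$.
\end{proof}

\section{A Margulis function and center Lyapunov exponents}\label{sec.margulis}

Berger and Carrasco estimated the average logarithmic growth of center vectors. We need a negative moment of order close to $2$. Let $x$ be uniformly distributed in $\T$, and put $QV(v)=\E\,V(M(x)v)$.

\begin{lemma}\label{lem.margulis}
There is a continuous function $V$ on $\R^2\setminus\{0\}$ such that:
\begin{enumerate}
\item $|v|^{2\sigma-2}\le V(v)\le C_N|v|^{2\sigma-2}$;
\item $QV\le N^{-\sigma}V$;
\item $V(v')\le2V(v)$ whenever $|v'-v|\le\sqrt\delta\,|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0(v)=|v|^{2\sigma-2}$ and $V_k=Q^kV_0$. These functions are even and homogeneous of degree $2\sigma-2$. Put $a=2+N\cos x$, $\lambda=N^{-3\sigma/2}$ and
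\[
H_k=\int_\R V_k(r,1)\,dr,\qquad G_k=\sup_{|v|=1}V_k(v).
\]
We have $V_{k+1}(r,1)=|r|^{2\sigma-2}\,\E V_k(a-1/r,1)$. The substitution $r'=a-1/r$ gives
\[
H_{k+1}=\int_\R\E|a-r'|^{-2\sigma}\,V_k(r',1)\,dr'\le CN^{-2\sigma}H_k.
\]
Here we used that $\cos x$ lies in a given interval of length $\ell$ with probability at most $C\sqrt\ell$. Since $H_0\le C$, we get $H_k\le C\lambda^k$.

On the event $|\sin x|\ge N^{-6}$, the law of $a$ has density at most $N^5$. Therefore, for every $r$,
\[
V_{k+1}(1,r)=\E V_k(a-r,1)\le N^5H_k+CN^{-6}G_k=:Y_k.
\]
Let $v$ be a unit vector and $k\ge1$. If $|v_1|\ge N^{-2}$, then $V_{k+1}(v)\le N^4Y_k$ by homogeneity. Otherwise the first coordinate of $M(x)v$ always has modulus at least $1/2$, and $V_{k+1}(v)\le4Y_{k-1}$. Hence
\[
G_{k+1}\le N^9(H_k+H_{k-1})+CN^{-2}(G_k+G_{k-1}).
\]
As $G_0=1$ and $G_1\le4N^2$, induction gives $G_k\le N^{10}\lambda^k$. For $k_0=\lceil20/\sigma\rceil$ this yields $N^{\sigma k_0}V_{k_0}\le V_0$. So $V=\sum_{k<k_0}N^{\sigma k}V_k$ satisfies items 1 and 2. Item 3 holds because a product of fewer than $k_0$ matrices $M(x)$ increases relative errors by at most the factor $(2N)^{2k_0}$.
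\end{proof}

The lemma will be used as follows. Suppose that for each edge $e$ leaving $i$ we have a vector $v_e$ with $v_e=M(x+t)v+O(N^3\delta|v|)$ for all $t\in I_e$. Then
\begin{equation}\label{eq.drift}
\sum_e\bar w_eV(v_e)\le\frac2{L_i}\int_0^{L_i}V(M(x+t)v)\,dt\le C\,QV(v)\le N^{-\sigma/2}V(v).
\end{equation}

\begin{proposition}\label{prop.LD}
For every $z\in X$ and $n\ge1$, the set of $t$ such that $\|\cA^n(\gamma_z(t))\|<N^{\sigma n/8}$ is contained in a union of $n$-cylinders of total length at most $C_NN^{-\sigma n/4}$.
\end{proposition}

\begin{proof}
Let $z=(\omega,p)$ and let $v$ be a unit vector. By Lemma \ref{lem.chain} we can iterate \eqref{eq.drift}. For a reference path $\ba$ of length $n$, this gives $\E V(Df_{\ba,\omega}(p)v)\le C_NN^{-\sigma n/2}$. By Markov's inequality,
\[
\Prob\big(|Df_{\ba,\omega}(p)v|\le4N^{\sigma n/8}\big)\le C_NN^{-\sigma n/4}.
\]
Differentiating \eqref{eq.cylinder} in $p$ and using Proposition \ref{prop.holonomy}, we get $\|\cA^n(\gamma_z(t))\|\ge\frac14\|Df_{\ba,\omega}(p)\|$ for $t\in I_\ba$.
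\end{proof}

For $C^2$-perturbations, the next corollary is proved in \cite{Ob2} with sharper bounds.

\begin{corollary}\label{cor.hyperbolic}
For any $u$-Gibbs measure of $g$, almost every point has one positive and one negative center exponent.
\end{corollary}

\begin{proof}
The $m_z$-measure of an $n$-cylinder is at most $(1+\eps)^n$ times its reference probability. By Proposition \ref{prop.LD} and the Borel--Cantelli lemma, $\liminf\frac1n\log\|\cA^n\|\ge\frac\sigma8\log N$ at Lebesgue almost every point of every plaque. By \eqref{eq.A}, the sum of the two center exponents is at most $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm.C}}\label{sec.C}

The center foliation of $g$ need not be absolutely continuous. The following estimate takes the place of Fubini's theorem.

\begin{lemma}\label{lem.fubini}
For $\Psi\ge0$ on $X$ and $0<r<1$,
\[
\int\Psi\circ\mathbf z\,d\Leb\le C_N\big(r^{-\eps}\|\Psi\|_\cB+r^{\beta/6}\|\Psi\|_\beta\big).
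\]
\end{lemma}

\begin{proof}
Cut the sets $R_i$ into at most $C_Nr^{-2}$ rectangles $D$ of diameter at most $r$. Choose a point $\omega_D+t_D\partial_u$ in each. If $q\in\Pi^{-1}(D)$ has first coordinate $p$, then $\mathbf z(q)$ is within $d_X$-distance $C_Nr^{1/6}$ of $(\omega_D,h_{\omega_D,t_D}^{-1}(p))$. Replacing $\mathbf z(q)$ by this point produces the second term. By Proposition \ref{prop.holonomy}, the slice of $\Pi^{-1}(D)$ with a given $p$ has area at most $C_Nr^{2-\eps}$. So, after the replacement, $\Pi^{-1}(D)$ contributes at most $C_Nr^{2-\eps}\|\Psi_{\omega_D}\|_2$.
\end{proof}

\subsection{Exponential convergence and mixing}

Let $\chi$ be Lipschitz, and let $\phi$ be a bounded measurable function with $\|\hat\phi\|_\beta<\infty$ and $\nu(\hat\phi)=0$. Disintegrate $\Leb$ over the preimages of the plaques under $g^{n+k}$. On each preimage, the oscillation of $\chi\circ g^n$ is exponentially small in $k$. By Theorem \ref{thm.classical} and Remark \ref{rem.distortion},
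\begin{equation}\label{eq.basic}
\left|\int\chi\circ g^n\cdot\phi\circ g^{n+k+l}\,d\Leb\right|\le\|\chi\|_{\Lip}\left(C_ge^{-c_gk}\|\phi\|_\infty+\int|P^l\hat\phi|\circ\mathbf z\circ g^{n+k}\,d\Leb\right).
\end{equation}
Take $n=0$ and $l\in\{k,k+1\}$. Since $f$ preserves volume, $g^k_*\Leb\le(1+\eps)^k\Leb$. By Lemma \ref{lem.fubini}, Theorem \ref{thm.gap} and Lemma \ref{lem.chain}, the last integral is at most
\[
C_N(1+\eps)^k\big(r^{-\eps}(3/4)^k+r^{\beta/6}C_N^k\big)\|\hat\phi\|_\beta.
\]
Choose $r=e^{-K_Nk}$, with $K_N$ so large that $r^{\beta/6}C_N^k\le(3/4)^k$. For small $\U$ the bound becomes $C_N(7/8)^k\|\hat\phi\|_\beta$.

It follows that $g^n_*\Leb$ converges to an invariant probability measure $\mu_g$, that
\begin{equation}\label{eq.mu}
\int\phi\,d\mu_g=\nu(\hat\phi)\qquad\text{for all Lipschitz }\phi,
\end{equation}
and that \eqref{eq.mixing} holds for $\lambda=\Leb$. Taking $\phi=\Psi\circ\mathbf z-\nu(\Psi)$, we also get $\int\Psi\circ\mathbf z\circ g^n\,d\Leb\to\nu(\Psi)$ whenever $\|\Psi\|_\beta<\infty$.

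Now let $\phi$ be Lipschitz with $\nu(\hat\phi)=0$, and let $n\to\infty$ in \eqref{eq.basic}. The left side tends to $|\int\chi\cdot\phi\circ g^{k+l}\,d\mu_g|$. The last integral tends to $\nu(|P^l\hat\phi|)\le C_N(3/4)^l\|\phi\|_{\Lip}$. This proves \eqref{eq.mixing} for $\lambda=\mu_g$.

In particular $\mu_g$ is mixing. It is SRB by Theorem \ref{thm.borh}, hyperbolic by Corollary \ref{cor.hyperbolic}, and Bernoulli by Theorem \ref{thm.classical}.

\subsection{The basin and uniqueness}

Fix a Lipschitz function $\phi$ with $\|\phi\|_{\Lip}\le1$ and $\int\phi\,d\mu_g=0$. The Lipschitz norm of $\phi\cdot\phi\circ g^k$ is at most $C(2\Lambda)^k$. The two cases of \eqref{eq.mixing} therefore give $c'>0$ such that
\[
\left|\int\phi\circ g^n\cdot\phi\circ g^{n+k}\,d\Leb\right|\le C_ge^{-c_gk}\qquad\text{for }0\le k\le c'n.
\]
So the sum of $\phi\circ g^j$ over any block of times inside $[n,(1+c')n]$ has $L^2(\Leb)$-norm at most $C_g\sqrt n$. Adding geometrically growing blocks, we get $\|\sum_{j<n}\phi\circ g^j\|_{L^2(\Leb)}\le C_g\sqrt n$.

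By the Borel--Cantelli lemma, the Birkhoff averages of $\phi$ tend to $0$ almost everywhere along the squares. Since $\phi$ is bounded, they do so along all integers. Using a countable dense set of functions, we obtain $\Leb(B(\mu_g))=1$.

Any SRB measure is hyperbolic by Corollary \ref{cor.hyperbolic}. Its ergodic components are then physical, so they all equal $\mu_g$.

\subsection{The support}

We adapt an argument from \cite{CO,Ob2}. A $C^1$ curve in a center leaf is \textbf{horizontal} if its $p$-projection has slope at most $1/10$. Its \textbf{width} is the variation of $x$ along it. Vertical curves and their height are defined symmetrically.

\begin{claim}
For any regular $C^1$ curve $\Gamma$ in a center leaf, there are $n\ge1$ and $|t|\le4$ such that $g^n\varphi_t(\Gamma)$ contains a horizontal curve of width $100$.
\end{claim}

\begin{proof}
We apply successive maps $g\circ\varphi_{t_j}$ with $|t_j|\le\pi$. Their composition is $g^n\circ\varphi_t$, where $t=\sum_{j<n}\Lambda^{-j}t_j$.

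Let $(v_1,v_2)$ be tangent to $\Gamma$ at a point with first coordinate $x$. Choose $t_0$ so that $\cos(x+t_0)=\pm1$ and $(2\pm N)v_1v_2\le0$. The image of this vector has slope at most $2/N$, so the image curve contains a horizontal piece.

A horizontal curve of width $w\le1$ can be moved into $\{|x|\le1\}$ by some $\varphi_{t_j}$. There $\psi'\ge N/2$, so its image under $g$ is horizontal and has width at least $Nw/3$. Repeating this step, and cutting to width $1$ when needed, proves the claim.
\end{proof}

The set $\supp(\mu_g)$ is invariant under $g$ and $\varphi_t$. It contains a two-dimensional Pesin unstable manifold. Inside its center-unstable leaf, this manifold meets a center leaf transversally, along a $C^1$ curve. By the claim, $\supp(\mu_g)$ contains a horizontal curve $\Gamma^+$ of width $100$.

Let $U$ be a nonempty open set. Some backward iterate of $U$ contains $\bigcup_{|t|\le5}\varphi^s_t(\Gamma)$ for a center curve $\Gamma$. By the claim for $g^{-1}$, a further iterate $g^{-m}(U)$ contains $\bigcup_{|t|\le L}\varphi^s_t(\Gamma^-)$, where $\Gamma^-$ is vertical of height $100$.

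Since $L$ is large, there are $|t|,|t'|\le L$ such that $\varphi_t(\Gamma^+)$ and $\varphi^s_{t'}(\Gamma^-)$ lie in the same center leaf. By Proposition \ref{prop.holonomy}, they are graphs of slope at most $1/5$ over intervals of length at least $99$, in $x$ and in $y$ respectively. So they intersect in that torus. Thus $\supp(\mu_g)$ meets $g^{-m}(U)$, and hence $U$. This completes the proof of Theorem \ref{thm.C}. \qed

\section{Quantitative non-integrability of the strong foliations}\label{sec.qni}

In this section and the next, $\alpha=1/2$ and $\U$ is a $C^2$-neighborhood of $f$. Thus $\|g-f\|_{C^2}\le\eps$.

Let $z=(\omega,p)$ and $z'=(\omega',p')$ belong to $\Omega_i\times\T^2$, and write $\omega'=\omega+\varsigma\partial_s$. The point $\gamma^*(t)=\varphi^s_\varsigma(\gamma_z(t))$ lies in the same center leaf as $\gamma_{z'}(t)$. Let $D(t)$ be the distance between their $p$-coordinates.

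\begin{theorem}\label{thm.qni}
If $n\ge n_N$ and $|\varsigma|\ge2^{-n}$, then the set
\[
E=\{t\in[0,L_i):\ D(t)\le\Lambda^{-10n}\}
\]
has Lebesgue measure at most $C_N2^{-\sigma n/16}$.
\end{theorem}

\subsection{Good times}

Fix $\eta>0$, depending only on $A$, so small that every set of the form $\{x:|\cos x-\mathrm{const}|\le2\eta\}$ fills at most half of every interval whose length is one of the $L_j$. Let $K$ be a constant that is large in terms of $\eta$ and independent of $N$.

Call $t$ \textbf{regular} if $\|\cA^n(\gamma_z(t))\|\ge N^{\sigma n/8}$. For such $t$, write $q_j=g^j\gamma_z(t)$. We consider covectors $\ell_j$ at $q_j$ that vanish on $E^{ss}\oplus E^{uu}$ and satisfy $\ell_{j+1}\circ Dg(q_j)=\ell_j$. By \eqref{eq.Z}, the norm $|\ell_j|$ is comparable to $|\ell_j(\partial_x)|+|\ell_j(\partial_y)|$, and to the norm of the restriction of $\ell_j$ to $E^c$. In particular $|\ell_{j+1}|\le CN|\ell_j|$.

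By \eqref{eq.A}, the inverse of $\cA^n(q_0)$ has norm at least $2^{-n}N^{\sigma n/8}$. So for each regular $t$ we can fix such a sequence with $|\ell_0|=1$ and $|\ell_n|\ge c\,2^{-n}N^{\sigma n/8}$. Put
\[
\Sigma_k=5^n+\sum_{j=0}^k2^{-j}|\ell_j|.
\]
A time $1\le k\le n$ is \textbf{good} for $t$ if $\Sigma_k\ge(K+1)\Sigma_{k-1}$, that is, if
\begin{equation}\label{eq.good}
|\ell_k|\ge K\Big(2^k5^n+\sum_{j<k}2^{k-j}|\ell_j|\Big).
\end{equation}

\begin{lemma}\label{lem.good}
Every regular $t$ has at least $\sigma n/16$ good times. At a good time, $|\ell_k(\partial_y)|\ge c|\ell_k|$, with $c$ independent of $K$.
\end{lemma}

\begin{proof}
We always have $\Sigma_k\le CN\Sigma_{k-1}$. If there are $n'$ good times, then
\[
c\,20^{-n}N^{\sigma n/8}\le\Sigma_n/\Sigma_0\le(CN)^{n'}(K+1)^n.
\]
For large $N$ this forces $n'\ge\sigma n/16$. Next, $Df\,\partial_y=-\partial_x$. At a good time we therefore have $|\ell_k(\partial_x)|\le|\ell_{k-1}|+\eps|\ell_k|\le|\ell_k|/K$, which gives the second assertion.
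\end{proof}

The key point is that a good time restricts the other points of $E$ in the same cylinder.

\begin{proposition}\label{prop.quad}
Let $t\in E$ be regular and let $k$ be a good time for $t$. If $\tilde t\in E$ lies in the same $k$-cylinder as $t$, then
\[
\big|\cos x(g^k\gamma_z(\tilde t))-\cos x(g^k\gamma_z(t))\big|<\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.qni} assuming Proposition \ref{prop.quad}]
Call a $k$-cylinder \textbf{thin} if those of its $(k+1)$-subcylinders that meet $E$ fill at most half of it. On a $k$-cylinder $I_\ba$, formula \eqref{eq.cylinder} and Proposition \ref{prop.holonomy} give
\[
x(g^k\gamma_z(t))=\mathrm{const}+\Lambda^k(t-t_\ba)+O(\delta).
\]
This quantity varies by $O(\delta)$ on each subcylinder. By Proposition \ref{prop.quad} and the choice of $\eta$, the $k$-cylinder of a regular $t\in E$ is thin whenever $k$ is good for $t$.

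Let $W_k(t)=0$ if the $k$-cylinder of $t$ misses $E$. Otherwise let $W_k(t)=2^j$, where $j$ is the number of thin cylinders of generation less than $k$ that contain $t$. By the definition of thin cylinders, $\int W_{k+1}\,dt\le\int W_k\,dt\le L$. By Lemma \ref{lem.good}, $W_{n+1}\ge2^{\sigma n/16}$ at the regular points of $E$. So these points have measure at most $L\,2^{-\sigma n/16}$. Proposition \ref{prop.LD} bounds the measure of the remaining ones.
\end{proof}

\subsection{Proof of Proposition \ref{prop.quad}}

Suppose that the difference of the cosines is at least $\eta$. In this proof the constants $C,c$ do not depend on $K$ or $\eta$.

We lift everything to $\R^4$, keeping $\gamma^*=\varphi^s_\varsigma\circ\gamma_z$ and $\Pi\circ\gamma^*=\Pi\circ\gamma_{z'}$. By \eqref{eq.Z}, the difference $\gamma^*-\gamma_{z'}$ varies by $O(\delta)$ along $[0,L_i)$. So a single choice of lifts realizes both distances $D(t)$ and $D(\tilde t)$. Write $q_j=g^j\gamma_z(t)$ and $\tilde q_j=g^j\gamma_z(\tilde t)$, and consider the chords
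\begin{align*}
U_j&=\tilde q_j-q_j,&U_j'&=g^j\gamma_{z'}(\tilde t)-g^j\gamma_{z'}(t),\\
S_j&=g^j\gamma^*(t)-q_j,&S_j'&=g^j\gamma^*(\tilde t)-\tilde q_j.
\end{align*}
Let $a_j,a_j'$ be the $u$-components of $U_j,U_j'$, and let $b_j,b_j'$ be the $s$-components of $S_j,S_j'$. Put $\Box_j=S_j'-S_j$. Since $t,\tilde t\in E$, and center distances grow at most by the factor $2N$ at each step,
\begin{equation}\label{eq.closing}
|\Box_j-(U_j'-U_j)|\le\Lambda^{-9n}\qquad\text{for }0\le j\le n.
\end{equation}

\paragraph{Step 1: opposite sides are almost equal.}
As $t$ and $\tilde t$ lie in one $k$-cylinder, $|a_k|\le C$. Our assumption and \eqref{eq.Z} give $|a_k|\ge\eta/2$. Both $a_k$ and $a_k'$ are within $\eps$ of $\Lambda^k(\tilde t-t)$, so $|a_k'/a_k-1|\le\eps$.

Similarly, choose $l\ge0$ with $1\le\Lambda^l|\varsigma|<\Lambda$. Both $b_{-l}$ and $b_{-l}'$ are within $\eps$ of $\Lambda^l\varsigma$, so $|b_{-l}'/b_{-l}-1|\le\eps$. Moreover $\Lambda^l\le\Lambda2^n$. Hence, for $n\ge n_N$,
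\begin{equation}\label{eq.b1}
|b_1|\ge\tfrac12(2\Lambda)^{-l-1}\ge c_N4^{-n}\ge5^{-n}.
\end{equation}

By the mean value theorem, $a_{j+1}/a_j$ and $a_{j+1}'/a_j'$ are values of $J^u$ on the two unstable sides at time $j$. Likewise, $b_{j+1}/b_j$ and $b_{j+1}'/b_j'$ are values of $J^s$ on the two stable sides. For $0\le j\le k$ we have $|a_j|\ge\frac\eta2(2\Lambda)^{-n}\ge\Lambda^{-9n}/\delta$. So the points compared for $J^u$ when $0\le j\le k$, and those compared for $J^s$ when $-l\le j\le k$, are at distance at most $C(|a_j|+|a_j'|+|b_j|+|b_j'|)$. The $\vartheta$-th powers of these bounds are dominated by geometric series, with sum at most $C_N$. By \eqref{eq.J},
\[
|a_j'/a_j-1|\le\eps\quad(0\le j\le k),\qquad|b_j'/b_j-1|\le\eps\quad(0\le j\le k+1).
\]

The chords are integrals of $Z^u$ and $Z^s$. By \eqref{eq.Z}, these vector fields are within $\delta$ of constant ones, and $dx(Z^s)=\Lambda^{-1}(1+O(\delta))$. We denote $x$-components by a superscript. Using also \eqref{eq.closing}, we get for $0\le j\le k$
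\begin{equation}\label{eq.box}
S_j^x=b_{j+1}(1+O(\delta)),\quad|\Box_j|\le C\delta\min\{|a_j|,|b_j|\},\quad|\Box_j^x|\le C\delta\min\{|a_j|,|b_{j+1}|\}.
\end{equation}
In the same way, $|\Box_{k+1}|\le C\delta|b_{k+1}|$. Finally, \eqref{eq.J} gives
\begin{equation}\label{eq.area}
|a_jb_{j+1}|\le2^{k-j}|a_kb_{k+1}|\le C\,2^{k-j}|b_{k+1}|\qquad(0\le j\le k).
\end{equation}

\paragraph{Step 2: the equation for $\Box_j$.}
Fix $0\le j\le k$ and omit the index $j$. For a $C^2$ map $F$, put
\begin{align*}
\mathcal R(F)&=F(q+U+S+\Box)-F(q+U)-F(q+S)+F(q)-DF(q)\Box\\
&=\int_0^1\!\!\int_0^1D^2F(q+rU+r'S)(U,S)\,dr\,dr'+\int_0^1\big(DF(q+U+S+r\Box)-DF(q)\big)\Box\,dr.
\end{align*}
Then $\Box_{j+1}-Dg(q_j)\Box_j=\mathcal R(f)+\mathcal R(g-f)$. By \eqref{eq.box}, $|\mathcal R(g-f)|\le\eps|a_jb_j|$.

The only nonlinear term in \eqref{eq.f} is $N\sin x\cdot\partial_x$. Write $x_j=x(q_j)$ and
\[
\Theta_j=\sin(x_j+U_j^x+S_j^x)-\sin(x_j+U_j^x)-\sin(x_j+S_j^x)+\sin x_j.
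\]
By the last estimate in \eqref{eq.box}, $\mathcal R(f)=N\big(\Theta_j+O(\delta|a_jb_{j+1}|)\big)\partial_x$. Since $Dg^{-1}\partial_x$ is $\eps$-close to $-\partial_y$, we obtain, for small $\U$,
\begin{equation}\label{eq.forced}
Dg(q_j)^{-1}\Box_{j+1}-\Box_j=-N\Theta_j\,\partial_y+O(N\delta|a_jb_{j+1}|).
\end{equation}
For every $j$ we have $|\Theta_j|\le|U_j^xS_j^x|\le C|a_jb_{j+1}|$. For $j=k$, since $|b_{k+1}|\le\delta$,
\[
\Theta_k=b_{k+1}\big(\cos x(\tilde q_k)-\cos x(q_k)+O(\delta)\big).
\]

\paragraph{Step 3: the last term cannot be cancelled.}
Apply $\ell_j$ to \eqref{eq.forced} and sum over $0\le j\le k$. The left side telescopes to $\ell_{k+1}(\Box_{k+1})-\ell_0(\Box_0)$. Put $\Xi=N|b_{k+1}||\ell_k|$. The terms of the resulting identity are estimated as follows.
\begin{itemize}
\item By Lemma \ref{lem.good} and our assumption, the term $j=k$ has modulus at least $(c\eta-C\delta)\Xi$.
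\item By \eqref{eq.area} and \eqref{eq.good}, the terms $j<k$ contribute at most $CN|b_{k+1}|\sum_{j<k}2^{k-j}|\ell_j|\le C\Xi/K$.
\item We have $|\ell_{k+1}(\Box_{k+1})|\le CN|\ell_k|\cdot\delta|b_{k+1}|=C\delta\,\Xi$.
\item By \eqref{eq.box}, \eqref{eq.b1}, \eqref{eq.area} and \eqref{eq.good}, we have $|\ell_0(\Box_0)|\le|a_0|\le5^n|a_0b_1|\le C\,5^n2^k|b_{k+1}|\le C\Xi/K$.
\end{itemize}
Hence $c\eta\le C\delta+C/K$. This is false when $K$ is large in terms of $\eta$ and $N$ is large. \qed

\section{Dimension along the center and the proof of Theorem \ref{thm.B}}\label{sec.B}

The next proposition says that the reference chain, started at any plaque, spreads out enough to integrate Sobolev functions.

\begin{proposition}\label{prop.dimension}
There is an integer $M_N$ such that, for all $n\ge n_N$ and all $\Psi$,
\[
\sup_X|\bar P^{M_Nn}\Psi|\le C_N\big(\|\Psi\|_\cB+e^{-c_Nn}\|\Psi\|_\beta\big).
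\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm.B} assuming Proposition \ref{prop.dimension}}

Let $\|\phi\|_{\Lip}\le1$ and put $\Psi=|P^l\hat\phi-\nu(\hat\phi)|$. Theorem \ref{thm.gap} and Lemma \ref{lem.chain} give $\|\Psi\|_\cB\le C_N(3/4)^l$ and $\|\Psi\|_\beta\le C_N^{l+1}$. Take $n=M_N'l$, where the integer $M_N'$ is so large that $e^{-c_Nn}C_N^l\le(3/4)^l$. Put $m=M_Nn$. Since $w_e\le(1+\eps)\bar w_e$, for large $l$ we have
\[
|P^{m+l}\hat\phi-\nu(\hat\phi)|\le P^m\Psi\le(1+\eps)^m\bar P^m\Psi\le C_N(1+\eps)^{M_NM_N'l}(3/4)^l.
\]
The integers $M_N$ and $M_N'$ do not change when $\U$ shrinks. So we may assume that the right side is at most $C_N(7/8)^l$. The operator $P$ does not increase the supremum norm. With \eqref{eq.mu}, it follows that for all $k\ge0$
\begin{equation}\label{eq.plaques}
\sup_{z\in X}\left|\int\phi\circ g^k\,dm_z-\int\phi\,d\mu_g\right|\le C_Ne^{-c_Nk}.
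\end{equation}

Now let $\gamma$ be a strong unstable segment with $|\gamma|\le1$, and let $k=\lfloor n/2\rfloor$. The curve $g^k(\gamma)$ is a union of plaques and of at most two further pieces, whose preimages have length at most $C_N(\Lambda/2)^{-k}$. Arc length has a uniformly H\"older positive density with respect to $du$, so Remark \ref{rem.distortion} applies on each plaque. Using \eqref{eq.plaques} at time $n-k$ on each of them proves the theorem. \qed

\subsection{The two-point motion}

For $z=(\omega,p)$ and $z'=(\omega',p')$ in $\Omega_i\times\T^2$, let $\Delta(z,z')\in\R^2$ be a shortest vector from $p$ to $p'$. The pair is \textbf{separated} if $p\ne p'$ and $C_*|\omega-\omega'|^{1/6}\le\delta|\Delta(z,z')|$, where $C_*$ is the constant of Lemma \ref{lem.chain}.

\begin{lemma}\label{lem.twopoint}
If $(z,z')$ is separated, then so is $(F_ez,F_ez')$ for every edge $e$, and
\[
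\sum_e\bar w_eV(\Delta(F_ez,F_ez'))\le\tfrac12V(\Delta(z,z'))+C_N.
\]
\end{lemma}

\begin{proof}
Write $v=\Delta(z,z')$ and $v_e=\Delta(F_ez,F_ez')$. The map $f_{e,\omega}$ is $2N$-bi-Lipschitz, and it is within $\delta|v|$ of $f_{e,\omega'}$. So $|v_e|\ge|v|/(3N)$. Since $|\omega-\omega'|^{1/6}$ is multiplied by $\Lambda^{-1/6}$, the new pair is separated. If $|v|>\delta$, then $V(v_e)\le C_N$. If $|v|\le\delta$, then Lemma \ref{lem.chain} gives $v_e=M(x+t)v+O(N^3\delta|v|)$ for $t\in I_e$, where $p=(x,y)$. In that case \eqref{eq.drift} applies.
\end{proof}

For a probability measure $\lambda$ on $\T^2$ and $0<r<1$, define the truncated energy
\[
\mathcal I_r(\lambda)=\iint\max\{d(p,p'),r\}^{2\sigma-2}\,d\lambda(p)\,d\lambda(p').
\]

\begin{lemma}\label{lem.energy}
We have $|\int\phi\,d\lambda|\le C_N([\phi]+\|\phi\|_2)\,\mathcal I_r(\lambda)^{1/2}+Cr^\beta\|\phi\|_{C^\beta}$.
\end{lemma}

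\begin{proof}
Let $\mathsf k_t$ be the heat kernel of $\T^2$. It satisfies $\mathsf k_t(v)\le C(1+(t+|v|^2)^{-1})$. Replacing $\lambda$ by $\lambda*\mathsf k_{r^2}$ changes the integral by at most $Cr^\beta\|\phi\|_{C^\beta}$. The squared $H^{-\sigma}$-norm of $\lambda*\mathsf k_{r^2}$ is a constant multiple of
\[
\iint\int_0^\infty t^{\sigma-1}e^{-t}\,\mathsf k_{t+2r^2}(p-p')\,dt\,d\lambda(p)\,d\lambda(p'),
\]
which is at most $C\,\mathcal I_r(\lambda)$. The lemma follows from the duality between $H^\sigma$ and $H^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.dimension}]
Let $M_N=101+\lceil24\log_2\Lambda\rceil$ and $m=M_Nn$. Fix $z=(\omega,p)\in\Omega_i\times\T^2$. Write a reference path of length $m$ starting at $i$ as $\ba\bb$, where $\ba$ consists of the first $n$ edges. Let $\lambda_\bb$ be the law of the $\T^2$-coordinate of $F_{\ba\bb}z$, conditioned on $\bb$. We will show that
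\begin{equation}\label{eq.energy}
\E\,\mathcal I_r(\lambda_\bb)\le C_N\qquad\text{for }r=2^{-\sigma n/32}.
\end{equation}
This implies the proposition. Indeed, the $\Omega$-coordinate of $F_{\ba\bb}z$ is within $\Lambda^{-(m-n)}$ of a point $\omega_\bb$ that depends only on $\bb$. Hence $\bar P^m\Psi(z)$ differs from $\E\int\Psi_{\omega_\bb}\,d\lambda_\bb$ by at most $\Lambda^{-(m-n)\beta/6}\|\Psi\|_\beta$. We conclude by Lemma \ref{lem.energy} and Jensen's inequality.

Let $\ba'$ be a copy of $\ba$ that is conditionally independent of it given $\bb$. By the Markov property, $\ba$ and $\ba'$ are independent given their common last vertex. Given $\ba$ and $\ba'$, the path $\bb$ is a reference path starting at that vertex. Let $z_j=(\omega_j,p_j)$ and $z_j'=(\omega_j',p_j')$ be the images of $F_\ba z$ and $F_{\ba'}z$ under the first $j$ edges of $\bb$. Put $\Delta_j=\Delta(z_j,z_j')$. The left side of \eqref{eq.energy} equals $\E\max\{|\Delta_{m-n}|,r\}^{2\sigma-2}$.

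For distinct paths $\ba$ with the same last vertex, the intervals $\ba\Omega_i$ are disjoint translates of each other. So the points $\ba\omega$ are $|\Omega_i|\Lambda^{-n}$-separated. Each path has probability at most $C\Lambda^{-n}$. Summing over the finitely many last vertices, we get
\[
\Prob(|\omega_0-\omega_0'|<2^{-n})\le C_N2^{-n}.
\]

Suppose that $|\omega_0-\omega_0'|\ge2^{-n}$. View $\bb$ as the itinerary of a uniform parameter $t$, and apply Theorem \ref{thm.qni} to $z_0$ and $z_0'$. Let $t\notin E$. The $p$-coordinates of $g^j\gamma^*(t)$ and $g^j\gamma_{z_0'}(t)$ are at distance at least $(2N)^{-j}\Lambda^{-10n}$. On the other hand, $d(g^j\gamma^*(t),g^j\gamma_{z_0}(t))\le C(\Lambda/2)^{-j}$ and $|\omega_j-\omega_j'|\le\Lambda^{-j}$. By \eqref{eq.cylinder} and Proposition \ref{prop.holonomy},
\[
|\Delta_j|\ge\tfrac12(2N)^{-j}\Lambda^{-10n}-C_N\Lambda^{-j/6}.
\]
For $j=100n$ and $n\ge n_N$, the right side exceeds $\Lambda^{-12n}$. So the event $\mathcal G=\{|\Delta_{100n}|\ge\Lambda^{-12n}\}$ has probability at least $1-C_Nr^2$.

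On $\mathcal G$, the pair $(z_{100n},z_{100n}')$ is separated and $V(\Delta_{100n})\le C_N\Lambda^{24n}$. This event does not depend on the last $m-101n$ edges. Applying Lemma \ref{lem.twopoint} along those edges, we obtain
\[
\E\big(\mathbf 1_{\mathcal G}V(\Delta_{m-n})\big)\le C_N2^{-(m-101n)}\Lambda^{24n}+C_N\le C_N.
\]
The complement of $\mathcal G$ contributes at most $C_Nr^2\cdot r^{2\sigma-2}\le C_N$ to the truncated energy. This proves \eqref{eq.energy}.
\end{proof}

\section{Accessibility and the proof of Theorem \ref{thm.D}}\label{sec.D}

We use Brin's quadrilateral argument (see \cite{Pe}). It only requires \eqref{eq.Z}, which holds in a $C^1$-neighborhood of $f$. Let $X_t$ and $Y_t$ be the continuous flows of $Z^u$ and $Z^s$, and put $\lambda=1/\Lambda$. For $|t|\le4$, integration of \eqref{eq.Z} gives
\begin{align*}
X_t(x,y,u,s)&=\big(x+t+\lambda t\psi'(y),\ y+\lambda t,\ u+t,\ s\big)+O(N^2\lambda^2),\\
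Y_t(x,y,u,s)&=\big(x+\lambda t,\ y+t+\lambda t\psi'(x),\ u,\ s+t\big)+O(N^2\lambda^2).
\end{align*}
In particular, every accessibility class contains a point $q$ with $x,y=O(N\lambda)$. For such a point, since $|\psi''|\le N$,
\[
Y_{-\tau}X_{-t}Y_\tau X_t(q)=q+N\lambda\big(t(1-\cos\tau),\ -\tau(1-\cos t),\ 0,\ 0\big)+O(N^2\lambda^2).
\]
Adding two short legs, with $|t'|,|\tau'|\le1$, we get
\[
\frac{Y_{N\lambda\tau'}X_{N\lambda t'}Y_{-\tau}X_{-t}Y_\tau X_t(q)-q}{N\lambda}=G(t,\tau,t',\tau')+O(N\lambda),
\]
where
\[
G(t,\tau,t',\tau')=\big(t(1-\cos\tau)+t',\ -\tau(1-\cos t)+\tau',\ t',\ \tau'\big).
\]
The map $G$ does not depend on $N$, and its Jacobian at $(\pi,\pi,0,0)$ is $-4$. So it is a diffeomorphism on a small closed ball about this point. By degree theory, every continuous map uniformly close to $G$ on that ball covers a neighborhood of $G(\pi,\pi,0,0)$.

Thus, for large $N$, every accessibility class has nonempty interior. The group of homeomorphisms generated by $X_t$ and $Y_t$ acts transitively on each class, so every class is open. As $\T^4$ is connected, there is only one class.

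These diffeomorphisms are center bunched, because $(2N)^2<\Lambda/2$. Burns and Wilkinson \cite{BW} proved that an accessible, center bunched, volume preserving, partially hyperbolic $C^2$-diffeomorphism is ergodic. This gives the second assertion. \qed

\appendix
\section{Regularity of the center foliation and of unstable holonomies}

We prove Proposition \ref{prop.holonomy}. Under center bunching, the $C^1$-regularity of holonomies is well known (see \cite{PSW}). We give the argument because we need bounds that are uniform in $g$ and explicit in $N$.

\subsection*{Proof of item 1}

We work in $\R^4$, with $|\theta-\theta'|\le1$. The chord $v=[p,\theta']-[p,\theta]$ has no $p$-component. By Remark \ref{rem.symmetry}, we may assume that $|du(v)|\ge|ds(v)|$.

By \eqref{eq.f}, the map $g$ sends chords in the cone $\{|v|\le3|du(v)|\}$ to chords in the same cone, and it multiplies $|du(v)|$ by at least $\Lambda-\eps$. Since $\Pi\circ g^n=B^n\circ\Pi$ and $\Pi$ is close to the projection,
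\[
(\Lambda-\eps)^n|du(v)|\le\Lambda^n|\theta-\theta'|+1\qquad\text{for all }n\ge0.
\]
Choosing $n$ with $1\le\Lambda^n|\theta-\theta'|<\Lambda$ proves item 1.

\subsection*{Proof of item 2}

Write $g^n[p,\theta]=[g^n_\theta(p),B^n\theta]$. Let $\theta'=\theta+t\partial_u$, and define
\[
h_n=g^n_{B^{-n}\theta'}\circ\big(g^n_{B^{-n}\theta}\big)^{-1}.
\]
Put $q=[p,\theta]$, $q'=\varphi_t(q)$ and $q''=[h_n(p),\theta']$. We denote their iterates by subscripts. We have $d(q_{-j},q'_{-j})\le C(\Lambda/2)^{-j}$. The point $q''_{-n}$ lies in the center leaf of $q'_{-n}$ and has the same $p$-coordinate as $q_{-n}$. Therefore
\begin{equation}\label{eq.hn}
d(q''_{-j},q'_{-j})\le C(2N)^n(\Lambda/2)^{-n}\le C\Lambda^{-n/2}\qquad\text{for }0\le j\le n.
\end{equation}
In particular $h_n\to h_{\theta,t}$ uniformly.

Let $H_n=\cA^n(q'_{-n})\cA^n(q_{-n})^{-1}$. By \eqref{eq.A} and \eqref{eq.hn}, the derivative $Dh_n(p)=\cA^n(q''_{-n})\cA^n(q_{-n})^{-1}$ differs from $H_n$ by at most $C_Nn(2N)^{2n}\Lambda^{-n\vartheta/4}$, which tends to $0$. Moreover $H_0=I$, and
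\[
\sum_{n\ge1}\|H_n-H_{n-1}\|\le\sum_{n\ge1}(2N)^{2n}\|\cA(q'_{-n})-\cA(q_{-n})\|\le CN^3/\Lambda+\eps,
\]
with uniform geometric convergence. So $h_{\theta,t}$ is $C^1$ and $\|Dh_{\theta,t}-I\|\le\delta/2$. Finally, \eqref{eq.Z} gives $d_{C^0}(h_{\theta,t},T_t)\le CN/\Lambda+\eps\le\delta/2$.

\subsection*{Proof of item 3}

By item 1, the maps $g_\theta^{\pm1}$ are $\frac12$-H\"older in $\theta$ with constant $C_N$. They are also $2N$-Lipschitz in $p$. If $(\theta,t)$ changes by $r<1$, then the base points appearing in $h_n$ change by at most $2\Lambda^nr$. So $h_n$ changes by at most
\[
C_Nn(2N)^{2n}(\Lambda^nr)^{1/2}\le C_N\Lambda^nr^{1/2}.
\]
By \eqref{eq.hn}, the holonomy changes by at most $C_N(\Lambda^nr^{1/2}+\Lambda^{-n/2})$. Choosing $n$ with $r^{-1/3}\le\Lambda^n<\Lambda r^{-1/3}$ gives the bound $C_Nr^{1/6}$. \qed

\end{document}
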